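\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,esint,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathds 1}
\newcommand{\gS}{\mathfrak S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\mF}{m^{\rm F}_\mu}
\newcommand{\ve}{\varphi_{\rm e}}
\newcommand{\vo}{\varphi_{\rm o}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}

\title[The 2D Hartree equation down to zero temperature]{Dispersion and scattering for the 2D Hartree equation down to zero temperature}
\author{Claude}
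\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Hartree equation for a homogeneous gas of infinitely many particles in dimension 2. Under the Penrose condition, we prove that $f(-\Delta)$ is asymptotically stable for every bounded, integrable and non-increasing $f$, and every interaction with bounded Fourier transform. This includes the Fermi sea at zero temperature, a case left open by Lewin and Sabin. The perturbation is taken in a class of Hilbert--Schmidt operators which contains $\gS^{4/3}$, and it scatters in Hilbert--Schmidt norm. For the contact interaction $c\delta_0$, all the projections close to the Fermi sea in this norm scatter with a square-integrable mean field if and only if $-4\pi<c\le0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about the long-time behavior of the Hartree equation
\begin{equation}\label{eq:Hartree}
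i\partial_t\gamma=[-\Delta+w*\rho_\gamma,\gamma],\qquad \gamma(0)=\gamma_0,
\end{equation}
in the plane. The density matrix $\gamma(t)$ is a bounded self-adjoint operator on $L^2(\R^2)$, $\rho_\gamma(t,x)=\gamma(t,x,x)$ is its density, and $w$ is the interaction. A Fourier multiplier $\gamma_f=f(-\Delta)$ has constant density and is thus a stationary solution. The examples to keep in mind are the \emph{Fermi sea at zero temperature}
\begin{equation}\label{eq:sea}
\Pi=\1(-\Delta\le\mu),\qquad\mu>0,
\end{equation}
and the \emph{Fermi, Bose and Boltzmann gases at temperature $T>0$},
\begin{equation}\label{eq:gases}
\frac1{e^{(-\Delta-\mu)/T}+1},\qquad \frac1{e^{(-\Delta-\mu)/T}-1}\quad(\mu<0),\qquad e^{(\Delta+\mu)/T}.
\end{equation}

The study of \eqref{eq:Hartree} near these states began with Lewin and Sabin \cite{LS1,LS2}. In \cite{LS2} they proved that small perturbations of $\gamma_f$ in the Schatten space $\gS^{4/3}$ scatter in $\gS^4$. Their theorem asks for four derivatives of $f$, for $w\in W^{1,1}(\R^2)$, and for a smallness condition on $\hat w$. It applies to \eqref{eq:gases}, and they posed the asymptotic stability of \eqref{eq:sea} as an open question.

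Most of the later progress concerns dimensions $d\ge3$. Chen, Hong and Pavlovi\'c \cite{CHP} treated smooth $f$. Hadama \cite{H1,H2} reached the Fermi sea for $d\geq3$, and Borie, Hadama and Sabin \cite{BHS} obtained scattering at critical regularity for all bounded continuous $\hat w$. Phase mixing for smooth and localized data is proved in \cite{You,Smith}, and in \cite{NY2} with an exchange term. In dimension 2, Collot and de Suzzoni \cite{CdS} have a result in the random field formulation, for regular momentum distributions. As explained in \cite[Sec.~0.3]{BHS}, the method of that paper stops at the quadratic terms when $d=2$. To our knowledge, the question of Lewin and Sabin has remained open in the dimension in which it was asked.

We prove a scattering theorem in dimension 2 which needs no smoothness of $f$ or $w$, and whose linear stability assumption is the Penrose condition. It contains the theorem of \cite{LS2}, with a larger class of data and with convergence in $\gS^2$ instead of $\gS^4$. At zero temperature we compute the Penrose condition exactly. It holds for all attractive interactions with $-2<\inf\hat w$ and $\hat w\le0$. We also show that the conclusion of the theorem is false when the linearized equation has undamped modes, which happens as soon as $\hat w$ is continuous with $\hat w(0)>0$.

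The results are stated in Section~\ref{sec:main}. Section~\ref{sec:linear} is devoted to the linear response, Section~\ref{sec:higher} to the terms of high order, and Section~\ref{sec:second} to the quadratic term, which is the heart of the proof. The main theorem is proved in Section~\ref{sec:proof}, and the Fermi sea is treated in Section~\ref{sec:sea}.

\section{Main result}\label{sec:main}

We write $\gS^p$ for the Schatten spaces and $L^2_{t,x}=L^2(\R\times\R^2)$. The Fourier transforms $\hat u$ (in $x$) and $\tilde u$ (in $(t,x)$, with phase $e^{-i\omega t-ik\cdot x}$) are unitary, so that $\hat{w*\rho}=2\pi\hat w\hat\rho$. A function of $(\omega,k)$ is identified with the corresponding space-time Fourier multiplier.

We assume throughout that $f\in L^1(\R_+,\R)$ can be written $f(r)=\nu([r,\infty))$, where $\nu=\nu_+-\nu_-$ is a signed measure on $(0,\infty)$ such that
\begin{equation}\label{eq:F}
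|\nu|(\R_+)\le\Lambda,\qquad d\nu_-(\mu)\le\Lambda\frac{d\mu}\mu,\qquad\int\sqrt\mu\,d|\nu|(\mu)<\infty
\end{equation}
for some $\Lambda$. This holds for every bounded, integrable and non-increasing $f$, up to its values on a countable set. With $g(k)=f(|k|^2)$ and $\check g$ its inverse Fourier transform, the \emph{Lindhard function} is
\begin{equation}\label{eq:m}
m_f(z,k)=\int_0^\infty e^{-izt}M_f(t,k)\,dt,\qquad M_f(t,k)=2\sin(t|k|^2)\check g(2tk),
\end{equation}
for $\Im z\le0$ and $k\ne0$. It defines two spaces $Y_+\subset L^2_{t,x}\subset Y_-$, with norms
$$\norm u_{Y_\pm}^2=\iint\big(1+|m_f(\omega,k)|\big)^{\pm1}|\tilde u(\omega,k)|^2\,d\omega\,dk.$$
Both equal $L^2_{t,x}$ when $m_f$ is bounded, as it is for \eqref{eq:gases}.

A Hilbert--Schmidt operator need not have a density, so we make this notion precise. Fix a radial $\chi\in C_c^\infty(\R^2,[0,1])$ equal to 1 near 0, and let $\chi_R=\chi(-i\nabla/R)$. A family of bounded operators $Q(t)$ \emph{has the density} $\rho_Q$ if
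$$\iint\Phi\,\rho_Q\,dx\,dt=\lim_{R\to\infty}\int\tr\big(\chi_R\Phi(t)\chi_R\,Q(t)\big)\,dt$$
for all test functions $\Phi(t,x)$. A \emph{solution} of \eqref{eq:Hartree} on an interval $I\ni0$ is a family $\gamma=\gamma_f+Q$, with $Q\in C^0(I,\gS^2)$ and $\rho_Q\in L^2_{\rm loc}(I,L^2(\R^2))$, such that
$$\gamma(t)=U_V(t)\gamma_0U_V(t)^*,\qquad V=w*\rho_Q.$$
Here $U_V$ is the unitary propagator of $-\Delta+V(t)$, see \cite{Yajima,FLLS}. Finally, $X_f$ is the space of self-adjoint $Q_0\in\gS^2$ such that $e^{it\Delta}Q_0e^{-it\Delta}$ has a density $\rho^0\in Y_-$, with
$$\norm{Q_0}_{X_f}=\norm{Q_0}_{\gS^2}+\|\rho^0\|_{Y_-}.$$

\begin{theorem}[Scattering in 2D]\label{thm:main}
Let $f$ satisfy \eqref{eq:F}, and let $w$ be a real distribution with $\hat w\in L^\infty(\R^2)$. Assume the Penrose condition
\begin{equation}\label{eq:Penrose}
\theta:=\essinf_{k\in\R^2}\ \inf_{\Im z\le0}\big|1+\hat w(k)m_f(z,k)\big|>0.
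\end{equation}
There are $\epsilon_0,C>0$, depending only on $\Lambda$, $\theta$ and $\norm{\hat w}_{L^\infty}$, with the following property. If $\norm{Q_0}_{X_f}\le\epsilon_0$, then \eqref{eq:Hartree} has a unique solution $\gamma=\gamma_f+Q$ on $\R$ with $\gamma_0=\gamma_f+Q_0$. It satisfies
\begin{equation}\label{eq:Vbound}
\norm{w*\rho_Q}_{L^2_{t,x}}\le C\norm{Q_0}_{X_f},
\end{equation}
and there are $Q_\pm\in\gS^2$ such that
\begin{equation}\label{eq:scattering}
\lim_{t\to\pm\infty}\norm{\gamma(t)-\gamma_f-e^{it\Delta}Q_\pm e^{-it\Delta}}_{\gS^2}=0.
\end{equation}
Every self-adjoint $Q_0\in\gS^{4/3}$ belongs to $X_f$, with $\norm{Q_0}_{X_f}\le C\norm{Q_0}_{\gS^{4/3}}$. For such data one has in addition $\norm{\rho_Q}_{L^2_{t,x}}\le C\norm{Q_0}_{\gS^{4/3}}$.
\end{theorem}

At zero temperature, both the condition on $w$ and the condition on the data become explicit. Let
\begin{equation}\label{eq:mpm}
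m_-(k)=\frac12-\frac12\Big(1+\frac{2\sqrt\mu}{|k|}\Big)^{1/2},\qquad m_+(k)=\frac12-\frac12\Big(1-\frac{2\sqrt\mu}{|k|}\Big)_+^{1/2},
\end{equation}
and, for even $w$,
$$\Theta(k)=1+\min\big(\hat w(k)m_-(k),\,\hat w(k)m_+(k)\big).$$
For $0\le\gamma_0\le1$, the number of particles and holes is
$$N(\gamma_0)=\tr\,\Pi^\perp\gamma_0\Pi^\perp+\tr\,\Pi(1-\gamma_0)\Pi,\qquad\Pi^\perp=1-\Pi.$$
It equals $\norm{\gamma_0-\Pi}_{\gS^2}^2$ when $\gamma_0$ is a projection.

\begin{theorem}[The Fermi sea]\label{thm:sea}
Let $\gamma_f=\Pi$, and let $w$ be real and even with $\hat w\in L^\infty(\R^2)$.

\smallskip\noindent{\rm (i)} Assume that $\essinf\Theta>0$. There is $\epsilon_1>0$ such that, whenever $0\le\gamma_0\le1$ and $N(\gamma_0)\le\epsilon_1$, equation \eqref{eq:Hartree} has a unique solution on $\R$. It satisfies $w*\rho_Q\in L^2_{t,x}$ and \eqref{eq:scattering}.

\smallskip\noindent{\rm (ii)} Assume that $\Theta\le0$ on a set of positive measure. There are orthogonal projections $\gamma_0$, with $\norm{\gamma_0-\Pi}_{\gS^2}$ arbitrarily small, for which no solution on $[0,\infty)$ satisfies $w*\rho_Q\in L^2(\R_+\times\R^2)$.
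\end{theorem}

Some comments are in order. For $w=c\delta_0$ we have $\hat w=c/(2\pi)$, so (i) applies if $-4\pi<c\le0$ and (ii) applies for all other $c$. More generally, (ii) applies if $\hat w$ is continuous and $\hat w(0)>0$. The obstruction is then the zero sound mode of the physics literature \cite{GV}. Undamped modes were studied at the linear level in \cite{LS2,NY1}, whereas (ii) is a statement about the nonlinear flow. It does not exclude that $\gamma(t)\rightharpoonup\Pi$ weakly, and we leave this question open. We do not claim that the data in (ii) belong to $\Pi+\gS^{4/3}$. The borderline case where $\Theta>0$ a.e.\ but $\essinf\Theta=0$ is not covered.

Theorem~\ref{thm:main} contains \cite[Thm.~1]{LS2}. There it is assumed that $(1+r^{j/2})f^{(j)}\in L^1$ for $j\le4$. This gives $|rf'(r)|\le\int s|f''(s)|\,ds$, hence \eqref{eq:F}, and it gives $g,\Delta^2g\in L^1$, hence $\check g\in L^1$. Since $2\pi|f(0)|\le\norm{\check g}_{L^1}$, the two alternative conditions on $\hat w$ in \cite{LS2} imply \eqref{eq:Penrose}, by parts (a) and (b) of Proposition~\ref{prop:Penrose} below.

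The space $X_f$ contains all the self-adjoint commutators $[A,\gamma_f]$ with $A\in\gS^2$ (Proposition~\ref{prop:first}), so the data need not lie in any $\gS^p$ with $p<2$. Note also that for the Fermi gas with $-2<\inf\hat w$ and $\hat w\le0$, the admissible size of the data in $\gS^{4/3}$ is independent of $\mu$ and of the temperature $T\ge0$.

\medskip

Let us describe the proof. As in \cite{LS2}, we expand $U_V(t)=e^{it\Delta}\cW_V(t)$ in the Dyson series $\cW_V=\sum_{n\ge0}\cW^{(n)}_V$, where $\cW_V^{(0)}=1$ and
$$\cW_V^{(n)}(t)=-i\int_0^te^{-is\Delta}V(s)e^{is\Delta}\,\cW_V^{(n-1)}(s)\,ds.$$
For $t\geq0$ this leads to
\begin{equation}\label{eq:rhoQ}
\rho_Q=\rho^0-\frac1{2\pi}m_fV+\cB(V,V)+\cR(V),
\end{equation}
where $\cB$ is the quadratic response of $\gamma_f$ and $\cR$ gathers the other terms. We then invert the linear part and look for a fixed point. The basic dispersive input is the following.

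\begin{theorem}[{\cite[Thms.~1--3]{FLLS}} with $d=2$]\label{thm:FLLS}
We have
$$\norm{\rho_{e^{it\Delta}Ae^{-it\Delta}}}_{L^2_{t,x}}\le C\norm A_{\gS^{4/3}},$$
and, for $0\le t\le\infty$ and $n\ge2$,
$$\big\|\cW_V^{(1)}(t)\big\|_{\gS^4}\le C\norm V_{L^2_{t,x}},\qquad\big\|\cW_V^{(n)}(t)\big\|_{\gS^2}\le\frac{C^n}{(n!)^{1/4}}\norm V_{L^2_{t,x}}^n.$$
\end{theorem}

At zero temperature $m_f$ is unbounded near the cone $|\omega|=2\sqrt\mu|k|$. Hadama \cite{H1} observed that such a singularity need not prevent the inversion of $1+\hat wm_f$ when the interaction is attractive. We use more than invertibility: $\hat w/(1+\hat wm_f)$ is small wherever $m_f$ is large, and so it maps $Y_-$ into $Y_+$. The mean field is therefore depleted near the cone. The main new estimate shows that this gain is enough for the quadratic term,
$$\norm{\cB(V_1,V_2)}_{L^2_{t,x}}\le C\norm{V_1}_{L^2_{t,x}}\norm{V_2}_{Y_+}.$$
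Its proof combines an oscillatory integral bound with a determinant inequality from \cite{LS2}. For $\cR$ we use the factorization method of \cite{H2,BHS}. It was noted in \cite{BHS} that this method only needs $\gamma_f$ to be bounded.

Until Section~\ref{sec:proof}, constants denoted by $C$ depend at most on $\Lambda$.

\section{Linear response theory}\label{sec:linear}

\subsection{Computation of the Lindhard function}

If $A$ has the kernel $\hat A(p,p')$ in Fourier space, we set $q_A(k,p)=\hat A(p+k/2,p-k/2)$. Then $\norm A_{\gS^2}=\norm{q_A}_{L^2}$, and conjugation by $e^{it\Delta}$ multiplies $q_A$ by $e^{-2itp\cdot k}$. If $q_A\in L^2_kL^1_p+L^\infty_kL^1_p$, dominated convergence removes the cutoff $\chi_R$ and gives
$$\hat{\rho_A}(k)=\frac1{2\pi}\int q_A(k,p)\,dp.$$
For a multiplication operator, $q_V=\hat V(k)/(2\pi)$. Moreover,
\begin{gather}
q_{[A,\gamma_f]}=D_k\,q_A,\qquad D_k(p):=g(p-k/2)-g(p+k/2),\nonumber\\
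q_{[V,A]}(k,p)=\frac1{2\pi}\int\hat V(k-\ell)\Big(q_A\big(\ell,p-\tfrac{k-\ell}2\big)-q_A\big(\ell,p+\tfrac{k-\ell}2\big)\Big)d\ell,\label{eq:comm}\\
\int e^{-iy\cdot p}D_k(p)\,dp=-4\pi i\sin(k\cdot y/2)\,\check g(y).\label{eq:Dhat}
\end{gather}
In particular, for $\Im z<0$,
\begin{equation}\label{eq:mres}
M_f(t,k)=\frac i{2\pi}\int e^{-2itp\cdot k}D_k(p)\,dp,\qquad m_f(z,k)=\frac1{2\pi}\int\frac{D_k(p)}{z+2p\cdot k}\,dp.
\end{equation}

Let $g_\mu=\1(|k|^2\le\mu)$, so that $g=\int g_\mu\,d\nu(\mu)$. We have $\check g_\mu(y)=\mu\check g_1(\sqrt\mu y)$ with $\check g_1(y)=J_1(|y|)/|y|$. The integral of $|\check g_\mu|$ along any line is thus at most $C\sqrt\mu$. By \eqref{eq:F}, $\check g$ is integrable along lines. Hence, for $k\neq0$, $m_f(\cdot,k)$ is holomorphic in the lower half-plane, continuous up to the boundary and zero at infinity. Furthermore $m_f=\int\mF\,d\nu(\mu)$, where $\mF$ is the Lindhard function of \eqref{eq:sea}.

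We use the variables
$$a=\frac z{2|k|},\qquad h=\frac{|k|}2.$$
From \eqref{eq:mres} and the formula $\int_{-r}^r\sqrt{r^2-x^2}\,(b+x)^{-1}dx=\pi(b-\sqrt{b^2-r^2})$ we obtain the classical expression
\begin{equation}\label{eq:mF}
\mF(z,k)=\frac12-\frac{\sqrt{(a+h)^2-\mu}-\sqrt{(a-h)^2-\mu}}{4h},
\end{equation}
with the branch for which $\sqrt{b^2-\mu}\sim b$ at infinity. For real $z=\omega$ it reads
\begin{equation}\label{eq:mFreal}
\mF(\omega,k)=\frac12-\frac12\fint_{a-h}^{a+h}(\ve+i\vo)\Big(\frac x{\sqrt\mu}\Big)dx,
\end{equation}
where
$$\ve(x)=\frac{|x|\,\1(|x|>1)}{\sqrt{x^2-1}},\qquad\vo(x)=\frac{x\,\1(|x|<1)}{\sqrt{1-x^2}}.$$

\subsection{Weighted estimates}

We replace $1+|m_f|$ by a weight without cancellations. Let
\begin{gather*}
\kappa_*(x)=1+|x-1|^{-1/2}+|x+1|^{-1/2},\\
\kappa_\mu(\omega,k)=\fint_{a-h}^{a+h}\kappa_*\Big(\frac x{\sqrt\mu}\Big)dx,\qquad\kappa=1+\int\kappa_\mu\,d|\nu|(\mu).
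\end{gather*}
Since $\kappa_\mu\le C(1+\mu^{1/4}h^{-1/2})$, the function $\kappa(\cdot,k)$ is bounded for each $k\ne0$.

\begin{lemma}\label{lem:weight}
{\rm(i)} We have $C^{-1}\kappa\le1+|m_f|\le C\kappa$.

\noindent{\rm(ii)} Multiplication by $\1_I(t)$ is bounded on $Y_\pm$, uniformly in the interval $I$. For $u\in Y_+$, the map $T\mapsto\1_{[0,T]}u$ is continuous from $[0,\infty]$ to $Y_+$.

\noindent{\rm(iii)} If $I$ is bounded, $\1_I$ maps $L^2_{t,x}$ boundedly into $Y_+$, and $Y_-$ into $L^2_{t,x}$.

\noindent{\rm(iv)} On the line $L_{\omega,k}=\{p:2p\cdot k=-\omega\}$ we have $\int_{L_{\omega,k}}|D_k|^2\le C|k|\,\kappa(\omega,k)$.
\end{lemma}

\begin{proof}
(i) The upper bound follows from \eqref{eq:mFreal}. For the lower bound we may take $a\ge0$, by symmetry. Let
$$\lambda_\mu=1-\Re\mF-\Im\mF=\frac12\fint_{a-h}^{a+h}(1+\ve+\vo)\Big(\frac x{\sqrt\mu}\Big)dx.$$
As $\vo$ is odd and non-negative on $\R_+$, we have $1/2\le\lambda_\mu\le C\kappa_\mu$. We claim that $\kappa_\mu\le C\lambda_\mu$. If $a\ge h$, this follows from $\kappa_*\le C(1+\ve+\vo)$ a.e.\ on $\R_+$. If $a<h$, it holds because the averages of $\kappa_*$ over intervals containing 0 are bounded. Next, \eqref{eq:F} gives, for all $x\ne0$,
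$$\int\kappa_*\Big(\frac x{\sqrt\mu}\Big)d\nu_-(\mu)\le C\Lambda+\Lambda\int_{x^2/4}^{4x^2}\kappa_*\Big(\frac x{\sqrt\mu}\Big)\frac{d\mu}\mu\le C.$$
Hence $\int\kappa_\mu\,d\nu_-\le C$, and
$$\int\kappa_\mu\,d\nu_+\le C\int\lambda_\mu\,d\nu+C\int\lambda_\mu\,d\nu_-\le C(1+|m_f|).$$

(ii) The function $\kappa_*$ satisfies the $A_1$ condition $\fint_J\kappa_*\le C\essinf_J\kappa_*$ for all intervals $J$. This condition is preserved, with its constant, by translations, dilations and positive superpositions. So $\kappa(\cdot,k)^{\pm1}$ are $A_2$ weights, uniformly in $k$. By \cite{HMW}, the Hilbert transform is bounded on $L^2(\kappa^{\pm1}d\omega)$, with a norm depending only on the $A_2$ constant. In the variable $\omega$, $\1_I(t)$ is a combination of the identity and of modulated Hilbert transforms, which proves the first claim. The continuity holds for each fixed $k$, since $\kappa(\cdot,k)$ is bounded, and we conclude by dominated convergence in $k$.

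(iii) If $h\ge\sqrt\mu$, then $\kappa_\mu\le C$. Otherwise $\kappa_\mu(\cdot,k)$ is at most 1 plus an average of functions $C\sqrt\mu\,|\omega-\omega_0|^{-1/2}$. If $u(t)$ is supported in $I$, its Fourier transform is bounded by $|I|^{1/2}\norm u_{L^2}$. Splitting at $|\omega-\omega_0|=1/|I|$, we get
$$\int\kappa_\mu|\tilde u|^2d\omega\le C\big(1+\sqrt{\mu|I|}\big)\norm u_{L^2}^2.$$
We integrate against $|\nu|$ and then in $k$. The second claim is the dual of the first.

(iv) The line cuts the discs $|p\mp k/2|^2\le\mu$ along concentric chords of half-lengths $(\mu-(a\pm h)^2)_+^{1/2}$. The difference of these is at most $\int_{a-h}^{a+h}|\vo(x/\sqrt\mu)|\,dx\le Ch\kappa_\mu$. Thus $\int_{L_{\omega,k}}|D_k|\le C|k|\kappa$, and $|D_k|\le\Lambda$.
\end{proof}

The first-order term in the expansion of $U_V\gamma_fU_V^*$ is $Q_1(t)=e^{it\Delta}[\cW_V^{(1)}(t),\gamma_f]e^{-it\Delta}$. Its kernel is
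\begin{equation}\label{eq:q1}
q_{Q_1(t)}(k,p)=-\frac i{2\pi}D_k(p)\int_0^te^{-2i(t-s)p\cdot k}\hat V(s,k)\,ds.
\end{equation}

\begin{proposition}[First order]\label{prop:first}
If $V\in Y_+$ is supported in $\{t\ge0\}$, then $\rho_{Q_1}=-(2\pi)^{-1}m_fV$ and
\begin{equation}\label{eq:HS}
\big\|[\cW_V^{(1)}(t)-\cW_V^{(1)}(t'),\gamma_f]\big\|_{\gS^2}\le C\norm{\1_{[t',t]}V}_{Y_+},\qquad0\le t'\le t.
\end{equation}
If $A=-A^*\in\gS^2$, then $[A,\gamma_f]\in X_f$ and $\norm{[A,\gamma_f]}_{X_f}\le C\norm A_{\gS^2}$.
\end{proposition}

\begin{proof}
The formula for $\rho_{Q_1}$ follows from \eqref{eq:q1} and \eqref{eq:mres}. With $u=\1_{[t',t]}V$, the square of the left side of \eqref{eq:HS} is
$$\frac1{2\pi}\iint|D_k(p)|^2|\tilde u(-2p\cdot k,k)|^2dp\,dk=\frac1{2\pi}\iint\frac{|\tilde u(\omega,k)|^2}{2|k|}\int_{L_{\omega,k}}|D_k|^2\;d\omega\,dk,$$
and we apply Lemma~\ref{lem:weight}(iv). For the last statement, assume first that $q_A$ has compact support. The free density of $[A,\gamma_f]$ then satisfies
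$$|\tilde{\rho^0}(\omega,k)|^2=\frac1{8\pi|k|^2}\bigg|\int_{L_{\omega,k}}D_kq_A\bigg|^2\le C\frac{\kappa(\omega,k)}{|k|}\int_{L_{\omega,k}}|q_A|^2.$$
So $\|\rho^0\|_{Y_-}\le C\norm A_{\gS^2}$. The general case follows because $\chi_RA\chi_R\to A$ in $\gS^2$.
\end{proof}

\subsection{The Penrose condition}

In the next statement, (a) is from \cite{LS2}. Criteria of the type (b) are known in several settings \cite{H1,You,Smith,BHS}. We include the proofs for completeness.

\begin{proposition}\label{prop:Penrose}
The condition \eqref{eq:Penrose} holds in the following two cases:
\begin{itemize}
\item[(a)] $\norm{\check g}_{L^1}\norm{\hat w}_{L^\infty}<4\pi$;
\item[(b)] $w$ is even, $f$ is non-increasing, $f(0^+)\norm{(\hat w)_-}_{L^\infty}<2$, and either $\hat w\le0$, or $f>0$ on $\R_+$ and $\check g\in L^1$.
\end{itemize}
For the Fermi sea and even $w$, it is equivalent to $\essinf\Theta>0$. Moreover, if $\Theta(k)\le0$ then $1+\hat w(k)\mF(\cdot,k)$ has a zero in $\{\Im z\le0\}$.
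\end{proposition}

\begin{proof}
Viewing $\check g$ as a function of $|y|$, we can write \eqref{eq:m} as
\begin{equation}\label{eq:mah}
m_f=\frac12\int_0^\infty e^{-iay}\,\frac{\sin(hy)}h\,\check g(y)\,dy.
\end{equation}
So $|m_f|\le\norm{\check g}_{L^1}/(4\pi)$, which proves (a).

In case (b) we have $\nu\ge0$. By \eqref{eq:mFreal} and the maximum principle, $\Re m_f\le f(0^+)/2$. This settles the $k$ for which $\hat w(k)\le0$. Now let $f>0$ and $\check g\in L^1$. Then \eqref{eq:mah} is continuous on $\{\Im a\le0,\ h\ge0\}$ and tends to 0 at infinity, by the Riemann--Lebesgue lemma. By compactness it suffices to show that it takes no value in $(-\infty,0)$. The measure $\nu$ has unbounded support, so \eqref{eq:mFreal} shows that $\Im m_f<0$ for real $a>0$ (use Fatou's lemma when $h=0$). For imaginary $z$, the oddness of $D_k$ gives
$$m_f=\frac1{2\pi}\int\frac{2p\cdot k\,D_k(p)}{(2p\cdot k)^2+|z|^2}\,dp\ge0,$$
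and this persists at $h=0$ and at $a=0$ by continuity. The maximum principle gives $\Im m_f<0$ in the quadrant $\{\Re a>0,\ \Im a\le0\}$. The other quadrant follows by the symmetry $a\mapsto-\bar a$.

We turn to the Fermi sea. Let $r=\sqrt\mu$ and
$$\Psi(l)=\int_r^{r+l}\ve(x/r)\,dx=\sqrt{l^2+2rl}.$$
This function is increasing and subadditive, with $l\le\Psi(l)\le l+r$. We claim that, for every interval $J$ of length $2h$,
$$\Psi\big((2h-2r)_+\big)\le\int_J\ve(x/r)\,dx\le\Psi(2h).$$
If $J\supset[-r,r]$, the integral is $\Psi(l_1)+\Psi(l_2)$ with $l_1+l_2=2h-2r$, and it lies between $\Psi(2h-2r)$ and $2h$. Otherwise we may assume $J\subset[-r,\infty)$. The integral is then either $\Psi(l)$ with $(2h-2r)_+\le l\le2h$, or $\Psi(l+2h)-\Psi(l)\in[2h,\Psi(2h)]$. This proves the claim.

It follows that $m_-\le\Re\mF\le m_+$ on the real axis, hence in the half-plane. So $\Re(1+\hat w\mF)\ge\Theta$. On the other hand, $\mF$ is real on the path from $a=r+h$ to $+\infty$, and takes the value $m_-$ at its starting point. It is also real on the path from $a=(h-r)_+$ to $0$ and then to $-i\infty$, and takes the value $m_+$ at its starting point. Thus $1+\hat w\mF$ takes every value in $[\Theta,1)$, as well as the value $\Theta$. The remaining assertions follow.
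\end{proof}

\section{Higher order terms}\label{sec:higher}

In this section all functions of time vanish for $t<0$. For $\alpha,\beta\in L^4_{t,x}$ and $0<R\le\infty$, with $\chi_\infty=1$, define
$$K_\alpha u=\alpha\,e^{it\Delta}u,\qquad T^R_{\alpha,\beta}F=\alpha\,\chi_R\int_0^te^{i(t-s)\Delta}\,\overline{\beta(s)}F(s)\,ds,$$
acting from $L^2(\R^2)$ and from $L^2_{t,x}$, respectively, into $L^2_{t,x}$. Since $K_\alpha^*K_\alpha=i\cW^{(1)}_{|\alpha|^2}(\infty)$, Theorem~\ref{thm:FLLS} gives
\begin{equation}\label{eq:K}
\norm{K_\alpha}_{\gS^8}\le C\norm\alpha_{L^4}.
\end{equation}
The next lemma is a case of the Gohberg--Kre\u{\i}n theorem, used for this purpose in \cite{H2,BHS}. We give the short proof in the manner of Christ and Kiselev \cite{CK}, since we need to follow the cutoff.

\begin{lemma}\label{lem:T}
We have $\|T^R_{\alpha,\beta}\|_{\gS^4}\le C\norm\alpha_{L^4}\norm\beta_{L^4}$, and $T^R_{\alpha,\beta}\to T^\infty_{\alpha,\beta}$ in $\gS^4$ as $R\to\infty$.
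\end{lemma}

\begin{proof}
Normalize $\norm\alpha_{L^4}=\norm\beta_{L^4}=1$ and let $\tau(t)=\frac12\int_0^t\int(|\alpha|^4+|\beta|^4)$. For a dyadic interval $J\subset[0,1)$, let $I$, $I_-$ and $I_+$ be the preimages under $\tau$ of $J$ and of its left and right halves. For every $N$,
$$T^R_{\alpha,\beta}=\sum_{j<N}\ \sum_{|J|=2^{-j}}K_{\alpha\1_{I_+}}\chi_RK^*_{\beta\1_{I_-}}+\sum_{|J|=2^{-N}}T^R_{\alpha\1_I,\beta\1_I}.$$
The last sum is block diagonal. By the usual $L^{4/3}_{t,x}\to L^4_{t,x}$ Strichartz estimate, its operator norm is $O(2^{-N/2})$. For fixed $j$, the $2^j$ terms of the first sum have orthogonal ranges and orthogonal co-ranges. By \eqref{eq:K}, each has $\gS^4$ norm at most $C2^{-j/2}$, so their sum has norm at most $C2^{-j/4}$. This is summable. The convergence follows because $K_\alpha\chi_R\to K_\alpha$ in $\gS^8$.
\end{proof}

Let $U_n(t)=e^{it\Delta}\cW^{(n)}_V(t)$. We regard it as an $n$-linear function of potentials $V_1,\dots,V_n$, one for each time integral. For $\Phi\in L^2_{t,x}$, let
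$$A^R_{n,n'}=\int_0^\infty U_{n'}(t)^*\chi_R\Phi(t)\chi_RU_n(t)\,dt.$$

\begin{lemma}\label{lem:A}
Let $p=\max\big(1,4/(n+n'+1)\big)$. Then
$$\norm{A^R_{n,n'}}_{\gS^p}\le C^{n+n'+1}\norm\Phi_{L^2_{t,x}}\prod_j\norm{V_j}_{L^2_{t,x}},$$
where the product runs over the $n+n'$ potentials. Moreover $A^R_{n,n'}\to A^\infty_{n,n'}$ in $\gS^p$.
\end{lemma}

\begin{proof}
Write $\Phi=\bar\beta\alpha$ with $|\alpha|=|\beta|=|\Phi|^{1/2}$, and likewise $V_j=\bar\beta_j\alpha_j$. As operators from $L^2(\R^2)$ to $L^2_{t,x}$, we have $\alpha\chi_RU_0=K_\alpha\chi_R$ and
$$\alpha\chi_RU_n=(-i)^nT^R_{\alpha,\beta_n}T^\infty_{\alpha_n,\beta_{n-1}}\cdots T^\infty_{\alpha_2,\beta_1}K_{\alpha_1}.$$
So $A^R_{n,n'}=(\beta\chi_RU_{n'})^*(\alpha\chi_RU_n)$ is a product of two factors in $\gS^8$ and $n+n'$ factors in $\gS^4$. We conclude by H\"older's inequality, \eqref{eq:K} and Lemma~\ref{lem:T}.
\end{proof}

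\begin{proposition}\label{prop:R}
There is a universal $c_0>0$ such that, for $Q_0\in\gS^2$ and real $V$ with $\norm V_{L^2_{t,x}}\le c_0$, the operator
$$\sum_{n+n'\ge1}U_nQ_0U_{n'}^*+\sum_{n+n'\ge3}U_n\gamma_fU_{n'}^*$$
has a density $\cR(V)\in L^2_{t,x}$. We have $\cR(0)=0$ and, for two such potentials,
$$\norm{\cR(V)-\cR(V')}_{L^2_{t,x}}\le C\Big(\norm{Q_0}_{\gS^2}+\norm V_{L^2_{t,x}}^2+\norm{V'}_{L^2_{t,x}}^2\Big)\norm{V-V'}_{L^2_{t,x}}.$$
\end{proposition}

\begin{proof}
The series converge in operator norm, uniformly in $t$. For a test function $\Phi$, the operator $\chi_R\Phi(t)\chi_R$ is trace class, and pairing with it gives
$$\sum_{n+n'\ge1}\tr\big(A^R_{n,n'}Q_0\big)+\sum_{n+n'\ge3}\tr\big(A^R_{n,n'}\gamma_f\big).$$
Lemma~\ref{lem:A} controls $A^R_{n,n'}$ in $\gS^2$ in the first sum and in $\gS^1$ in the second, and $\norm{\gamma_f}\le\Lambda$. For small $c_0$ we may therefore let $R\to\infty$ term by term. The limit is a bounded linear form in $\Phi\in L^2_{t,x}$, and the Lipschitz bound follows from multilinearity.
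\end{proof}

\section{Second order}\label{sec:second}

\subsection{Exact computation}

Let $V\in L^2_{t,x}$ be real and supported in $\{t\ge0\}$. The term that remains is
$$Q_2(t)=\sum_{n+n'=2}U_n\gamma_fU_{n'}^*=-i\int_0^te^{i(t-s)\Delta}[V(s),Q_1(s)]e^{i(s-t)\Delta}\,ds.$$
Its kernel is given by \eqref{eq:comm} and \eqref{eq:q1}. All the integrals converge absolutely, and
$$\sup_k\int|q_{Q_2(t)}(k,p)|\,dp\le C\norm g_{L^1}\norm V^2_{L^1([0,t],L^2)}.$$
(One may compute with $V\in C_c^\infty$ and pass to the limit using this bound.) We integrate in $p$, after a translation by $\pm(k-\ell)/2$, and use \eqref{eq:Dhat}. This gives $\rho_{Q_2}=\cB(V,V)$, where, as in \cite[Sec.~5.1]{LS2},
\begin{multline}\label{eq:B}
\hat{\cB(V_1,V_2)}(t,k)=\frac1{\pi^2}\int_{\R^2}d\ell\int_0^\infty du\int_0^\infty dv\,\sin\big(uk\cdot(k-\ell)\big)\times\\
\times E_\ell(2uk+2v\ell)\,\hat{V_1}(t-u,k-\ell)\,\hat{V_2}(t-u-v,\ell)
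\end{multline}
and $E_\ell(y)=\sin(\ell\cdot y/2)\,\check g(y)$.

\subsection{Estimates}

\begin{proposition}\label{prop:B}
For $V_1\in L^2_{t,x}$ and $V_2\in Y_+$ supported in $\{t\ge0\}$,
$$\norm{\cB(V_1,V_2)}_{L^2_{t,x}}\le C\norm{V_1}_{L^2_{t,x}}\norm{V_2}_{Y_+}.$$
\end{proposition}

In \cite{LS2} the kernel in \eqref{eq:B} is estimated in absolute value, which requires $\check g(y)=O(|y|^{-3-\epsilon})$. For the Fermi sea, $\check g$ only decays like $|y|^{-3/2}$. We keep the oscillations in $v$, by means of the following lemma.

\begin{lemma}\label{lem:osc}
For every bounded interval $I$, every $x\in\R$ and every $y_2\ne0$,
$$\bigg|\int_Ie^{-ixy_1}\check g_1(y)\,dy_1\bigg|\le\frac C{|y_2|},\qquad\bigg|\int_Ie^{-ixy_1}\,y_1\,\check g_1(y)\,dy_1\bigg|\le C\kappa_*(x).$$
\end{lemma}

\begin{proof}
We use van der Corput's lemma \cite[Ch.~VIII, \S1.2]{Stein}. On an interval, $|\int e^{i\psi}|\le C\lambda^{-1/2}$ if $|\psi''|\ge\lambda$, and $|\int e^{i\psi}|\le C\lambda^{-1}$ if $\psi'$ is monotone with $|\psi'|\ge\lambda$. We also use that, when a bound holds on all subintervals, inserting a monotone factor costs at most a constant times its supremum.

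For $\alpha\ne0$, $\beta\in\R$ and any bounded interval $J\subset(0,\infty)$, we have
\begin{equation}\label{eq:vdC}
\bigg|\int_Je^{i(\alpha\sigma^2+\beta\sigma^{-2})}\,d\sigma\bigg|\le C|\alpha|^{-1/2}.
\end{equation}
Indeed, call the phase $\psi$. If $\alpha\beta\ge0$, then $|\psi''|\ge2|\alpha|$. If $\alpha\beta<0$, then $|\psi'|\ge2|\alpha|\sigma$ and $\psi''$ changes sign once. In that case we bound the part $\sigma\le|\alpha|^{-1/2}$ trivially and apply the first derivative test to the rest.

Let $r=|y|$ and $\eta=|y_2|$. The asymptotics of $J_1$ give, for all $r>0$,
$$\check g_1(y)=r^{-3/2}\big(ce^{ir}+\bar ce^{-ir}\big)+O\big(\min(r^{-3/2},r^{-5/2})\big).$$
The error contributes at most $C\int r^{-2}dy_1=C\pi/\eta$ to the first integral. It contributes at most $C\int\min(|y_1|^{-1/2},|y_1|^{-3/2})\,dy_1$, a constant, to the second. By conjugation and the symmetry $(x,y_1)\mapsto(-x,-y_1)$, it remains to treat the term $r^{-3/2}e^{ir}$ on $I\subset[0,\infty)$.

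We use the variable $\xi=r+y_1\ge\eta$. Then $r-y_1=\eta^2/\xi$ and $dy_1=r\,d\xi/\xi$, and the phase becomes
$$\psi=r-xy_1=\alpha\xi+\frac\beta\xi,\qquad\alpha=\frac{1-x}2,\quad\beta=\frac{(1+x)\eta^2}2.$$
The two integrals are
$$\int e^{i\psi}\Big(\frac\xi r\Big)^{1/2}\xi^{-3/2}\,d\xi\qquad\text{and}\qquad\int e^{i\psi}\,\frac{y_1}r\Big(\frac r\xi\Big)^{1/2}\xi^{-1/2}\,d\xi.$$
The factors $r/\xi\in[1/2,1]$ and $y_1/r\in[0,1]$ are monotone, so we may drop them. The substitution $\xi=\sigma^2$ and \eqref{eq:vdC} give
\begin{equation}\label{eq:plus}
\bigg|\int e^{i\psi}\xi^{-1/2}\,d\xi\bigg|\le C|1-x|^{-1/2},
\end{equation}
which proves the second estimate. The substitution $\xi=\sigma^{-2}$ gives
$$\bigg|\int e^{i\psi}\xi^{-3/2}\,d\xi\bigg|\le C\eta^{-1}|1+x|^{-1/2},$$
which proves the first estimate for $x\ge0$. For $x<0$, insert the monotone factor $1/\xi\le1/\eta$ in \eqref{eq:plus}.
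\end{proof}

The second tool is the following inequality of Lewin and Sabin.

\begin{lemma}[{\cite[Lemma~5]{LS2}}]\label{lem:det}
For non-negative $F_0,F_1,F_2\in L^2(\R^2)$,
$$\iint\frac{F_0(k)F_1(k-\ell)F_2(\ell)}{|\det(k,\ell)|^{1/2}}\,dk\,d\ell\le C\norm{F_0}_{L^2}\norm{F_1}_{L^2}\norm{F_2}_{L^2}.$$
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
Fix $\omega\in\R$ and linearly independent $k,\ell$. Let $a=\omega/(2|\ell|)$ and $h=|\ell|/2$, and choose coordinates with the $y_1$ axis along $\ell$. We first claim that, for every interval $I$,
\begin{equation}\label{eq:key}
\bigg|\int_Ie^{-iay_1}E_\ell(y)\,dy_1\bigg|\le C\min\Big(\frac1{|y_2|},\,h\,\kappa(\omega,\ell)\Big).
\end{equation}
By scaling, Lemma~\ref{lem:osc} holds for $\check g_\mu$, with the same first bound and with $\kappa_*(x/\sqrt\mu)$ in the second. We apply these bounds to the two expressions
$$e^{-iay_1}\sin(hy_1)=\frac{e^{-i(a-h)y_1}-e^{-i(a+h)y_1}}{2i}=\frac12\int_{a-h}^{a+h}y_1e^{-ixy_1}\,dx,$$
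respectively, and integrate against $|\nu|$. This proves \eqref{eq:key} for bounded $I$. It extends to all $I$ because $\check g$ is integrable along lines.

At the point $y=2uk+2v\ell$ we have
$$y_1=2u\frac{k\cdot\ell}{|\ell|}+2v|\ell|,\qquad y_2=\pm2u\frac{\det(k,\ell)}{|\ell|}.$$
For fixed $u$, the variable $v\geq0$ thus runs over a half-line in $y_1$. Since $\int_\R\min(|y_2|^{-1},b)^2dy_2=4b$, we deduce from \eqref{eq:key} that
\begin{equation}\label{eq:flux}
\int_0^\infty\bigg|\int_0^\infty e^{-i\omega v}E_\ell(2uk+2v\ell)\,dv\bigg|^2du\le\frac{|\ell|}{2|\det(k,\ell)|}\,\frac{Ch\,\kappa(\omega,\ell)}{4|\ell|^2}\le\frac{C\kappa(\omega,\ell)}{|\det(k,\ell)|}.
\end{equation}
Now let
$$H_{k,\ell}(u,s)=\int_0^\infty E_\ell(2uk+2v\ell)\,\hat{V_2}(s-v,\ell)\,dv.$$
Plancherel's theorem in $s$ and \eqref{eq:flux} give
$$\norm{H_{k,\ell}}_{L^2(\R_+\times\R)}\le\frac{CF_2(\ell)}{|\det(k,\ell)|^{1/2}},\qquad F_2(\ell)^2:=\int\kappa(\omega,\ell)|\tilde{V_2}(\omega,\ell)|^2d\omega.$$
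Let $\Phi$ be a test function, $F_0(k)=\|\hat\Phi(\cdot,k)\|_{L^2_t}$ and $F_1(k)=\|\hat{V_1}(\cdot,k)\|_{L^2_t}$. We set $t=s+u$ in \eqref{eq:B}, bound the sine by 1, and apply the Cauchy--Schwarz inequality in $(u,s)$:
\begin{align*}
|\langle\Phi,\cB(V_1,V_2)\rangle|&\le\iint dk\,d\ell\iint|\hat\Phi(s+u,k)|\,|\hat{V_1}(s,k-\ell)|\,|H_{k,\ell}(u,s)|\,du\,ds\\
&\le C\iint\frac{F_0(k)F_1(k-\ell)F_2(\ell)}{|\det(k,\ell)|^{1/2}}\,dk\,d\ell.
\end{align*}
Lemma~\ref{lem:det} and Lemma~\ref{lem:weight}(i) finish the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Constants may now also depend on $\theta$ and $\norm{\hat w}_{L^\infty}$. The symmetry $\gamma(t)\mapsto\overline{\gamma(-t)}$ preserves the equation and the norm of $X_f$, so we work on $t\ge0$. All the non-free terms above have densities against test functions on $\R\times\R^2$, so the two halves of the solution can be glued at $t=0$.

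\medskip\noindent\emph{Step 1: the mean field.}
Let $\cG=2\pi\hat w/(1+\hat wm_f)$. From \eqref{eq:Penrose} and
$$|\hat w|(1+|m_f|)\le\norm{\hat w}_{L^\infty}+1+|1+\hat wm_f|$$
we get $|\cG|\le C/(1+|m_f|)$. Hence $\cG$ is bounded from $Y_-$ to $Y_+$. It preserves real-valued functions. For a.e.\ $k$, both $\cG$ and $(1+\hat wm_f)^{-1}$ are bounded and holomorphic in $\Im z<0$. By the Paley--Wiener theorem, applied for fixed $k$, they preserve the property of being supported in $\{t\ge T\}$.

For small real $V\in Y_+$ supported in $\{t\ge0\}$, let
$$S(V)=\1_{t\ge0}\,\rho^0+\cB(V,V)+\cR(V).$$
Lemma~\ref{lem:weight}(ii) gives $\norm{S(0)}_{Y_-}\le C\norm{Q_0}_{X_f}$. By Propositions~\ref{prop:R} and~\ref{prop:B}, on the ball $\norm V_{Y_+}\le\delta\leq\min(1,c_0)$,
\begin{equation}\label{eq:Lip}
\norm{S(V)-S(V')}_{L^2_{t,x}}\le C\big(\norm{Q_0}_{\gS^2}+\delta\big)\norm{V-V'}_{Y_+}.
\end{equation}
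We choose $\delta$, and then $\epsilon_0$, so small that all the maps $\1_{[0,T]}\cG S$ with $0<T\le\infty$ are $\frac12$-contractions of this ball. We obtain a solution of $V=\cG S(V)$ with $\norm V_{Y_+}\le C\norm{Q_0}_{X_f}$. Decreasing $\epsilon_0$, we can assume that $\|\1_{[0,T]}V\|_{Y_+}<\delta$ for all $T$.

\medskip\noindent\emph{Step 2: the solution and its limit.}
Let $\gamma(t)=U_V(t)\gamma_0U_V(t)^*$ and $Q=\gamma-\gamma_f$. By Propositions~\ref{prop:first} and~\ref{prop:R} and by \eqref{eq:B}, $Q$ has the density \eqref{eq:rhoQ}. That is, on $t\ge0$,
$$\rho_Q=S(V)-\frac1{2\pi}m_fV=(1+\hat wm_f)^{-1}S(V)\in Y_-.$$
Thus $w*\rho_Q=V$, which gives \eqref{eq:Vbound}, and $\rho_Q$ is locally in $L^2_tL^2_x$ by Lemma~\ref{lem:weight}(iii). Next, since $\cW_V$ is unitary,
\begin{equation}\label{eq:profile}
e^{-it\Delta}Q(t)e^{it\Delta}=\cW_V(t)Q_0\cW_V(t)^*+[\cW_V(t),\gamma_f]\cW_V(t)^*.
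\end{equation}
We have $\cW^{(n)}_V(t)=-iA^\infty_{n-1,0}$, where $\Phi$ and all the potentials equal $\1_{[0,t]}V$. By Lemma~\ref{lem:A}, $\cW_V^{(1)}$ is continuous from $[0,\infty]$ to $\gS^4$, and $\sum_{n\ge2}\cW_V^{(n)}$ is continuous from $[0,\infty]$ to $\gS^2$. By \eqref{eq:HS} and Lemma~\ref{lem:weight}(ii), $[\cW_V^{(1)},\gamma_f]$ is also continuous from $[0,\infty]$ to $\gS^2$. So the same holds for \eqref{eq:profile}. This shows that $\gamma$ is a solution and proves \eqref{eq:scattering}.

If $Q_0\in\gS^{4/3}$, then $\chi_RQ_0\chi_R\to Q_0$ in $\gS^{4/3}$, and Theorem~\ref{thm:FLLS} gives $\|\rho^0\|_{L^2_{t,x}}\le C\norm{Q_0}_{\gS^{4/3}}$. Hence $\norm{Q_0}_{X_f}\le C\norm{Q_0}_{\gS^{4/3}}$. When $\norm{Q_0}_{X_f}\le\epsilon_0$, \eqref{eq:Lip} yields
$$\norm{\rho_Q}_{L^2_{t,x}}\le\theta^{-1}\norm{S(V)}_{L^2_{t,x}}\le C\norm{Q_0}_{\gS^{4/3}}.$$

\medskip\noindent\emph{Step 3: uniqueness.}
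Let $V'$ be the mean field of any solution with the same datum, and let $V'_T=\1_{[0,T]}V'$. By Lemma~\ref{lem:weight}(iii), $T\mapsto V'_T$ is continuous in $Y_+$. If $\norm{V'_T}_{Y_+}\le\delta$, then \eqref{eq:rhoQ} holds on $(0,T)$ with the potential $V'_T$. This means that $(1+\hat wm_f)V'_T-2\pi\hat wS(V'_T)$ is supported in $\{t\ge T\}$. Applying $(1+\hat wm_f)^{-1}$, we find
$$V'_T=\1_{[0,T]}\cG S(V'_T).$$
The same holds for $\1_{[0,T]}V$, so the two coincide by the contraction property. Then $\norm{V'_T}_{Y_+}<\delta$, and by continuity in $T$ we conclude that $V'=V$ for all times.\qed

\section{The Fermi sea}\label{sec:sea}

We write $Q^{++}=\Pi^\perp Q\Pi^\perp$ and $Q^{--}=\Pi Q\Pi$. If $0\le\Pi+Q\le1$, then $Q^{++}\ge0\ge Q^{--}$. The inequality $(\Pi+Q)^2\le\Pi+Q$ reads
\begin{equation}\label{eq:Bach}
Q^2\le Q^{++}-Q^{--},
\end{equation}
with equality if $\Pi+Q$ is a projection.

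\begin{proof}[Proof of Theorem~\ref{thm:sea}{\rm(i)}]
Let $N=N(\gamma_0)$. Then $\|Q_0^{++}+Q_0^{--}\|_{\gS^1}=N$, and $\norm{Q_0}_{\gS^2}^2\le N$ by \eqref{eq:Bach}. Since
$$Q_0=Q_0^{++}+Q_0^{--}+\big[[Q_0,\Pi],\Pi\big],$$
Proposition~\ref{prop:first} gives $\norm{Q_0}_{X_f}\le C(N+\sqrt N)$. We conclude by Proposition~\ref{prop:Penrose} and Theorem~\ref{thm:main}.
\end{proof}

For (ii) we take $\gamma_0=e^{i\phi}\Pi e^{-i\phi}$ with a real $\phi\in L^2(\R^2)$, so that $\norm{\gamma_0-\Pi}_{\gS^2}\le C\sqrt\mu\norm\phi_{L^2}$. The idea is that the nonlinear terms are bounded uniformly in $k$, while $\hat\phi$ need not be. The dynamics is therefore essentially linear at the frequencies where $\hat\phi$ is very large. Let $M=M_f$, and let $\sigma(t,k)$ solve the Volterra equation
$$\sigma+\hat w\,M*\sigma=M,$$
where $*$ is the convolution on $[0,t]$.

\begin{lemma}\label{lem:approx}
Let $\gamma$ be a solution on $[0,\infty)$ with $\gamma_0=e^{i\phi}\Pi e^{-i\phi}$, and assume that $V=w*\rho_Q\in L^2(\R_+\times\R^2)$. There is a constant $C_*$, depending on the solution, such that
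$$\Big|\hat{\rho_Q}(t,k)-\frac{\hat\phi(k)}{2\pi}\sigma(t,k)\Big|\le C_*(1+t)\,e^{\mu\norm{\hat w}_{L^\infty}t}\qquad\text{for a.e. }(t,k).$$
\end{lemma}

\begin{proof}
We use \eqref{eq:profile}, Theorem~\ref{thm:FLLS} for $n\ge2$, and $\norm{[V(s),\Pi]}_{\gS^2}\le C\sqrt\mu\norm{V(s)}_{L^2}$ for $n=1$. They give
$$\norm{Q(t)}_{\gS^2}\le C_*(1+\sqrt t).$$
Let $q(t)=q_{Q(t)}$ and $\Omega_k=\{D_k\ne0\}$, a set of measure at most $2\pi\mu$. The restriction of $q(t)$ to $p\notin\Omega_k$ is the kernel of $Q^{++}+Q^{--}$. Since $\gamma(t)$ is a projection, this operator has trace norm $\norm{Q(t)}_{\gS^2}^2$. For any trace-class $A$, the singular value decomposition gives $\int|q_A(k,p)|\,dp\le\norm A_{\gS^1}$ for a.e.\ $k$. Therefore
\begin{equation}\label{eq:offdiag}
\Big|2\pi\hat{\rho_Q}(t,k)-\int_{\Omega_k}q(t,k,p)\,dp\Big|\le\norm{Q(t)}_{\gS^2}^2\le C_*(1+t).
\end{equation}

If $\hat u$ is bounded with compact support, then $V(t)e^{it\Delta}u\in L^1_{\rm loc}(\R_+,L^2)$, and so $\cW_V(t)^*u$ is absolutely continuous. We may thus differentiate $\cW_V\gamma_0\cW_V^*$ between two such vectors. This yields Duhamel's formula
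\begin{equation}\label{eq:Duhamel}
q(t)=e^{-2itp\cdot k}q(0)-i\int_0^te^{-2i(t-s)p\cdot k}\Big(\hat w\,\hat{\rho_Q}(s)D_k+q_{[V(s),Q(s)]}\Big)ds.
\end{equation}
By \eqref{eq:comm} and the Minkowski and Cauchy--Schwarz inequalities,
$$\sup_k\norm{q_{[V(s),Q(s)]}(k,\cdot)}_{L^2_p}\le\pi^{-1}\norm{V(s)}_{L^2}\norm{Q(s)}_{\gS^2}.$$
For the initial term, let $\zeta=e^{i\phi}-1-i\phi\in L^1\cap L^2$. Then
$$Q(0)=i[\phi,\Pi]+\zeta\Pi+\Pi\bar\zeta+(e^{i\phi}-1)\Pi(e^{-i\phi}-1).$$
The first term has the kernel $i\hat\phi D_k/(2\pi)$. The other three have kernels in $L^\infty_kL^1_p$, because $\hat\zeta$ is bounded and the last term is trace class.

We now integrate \eqref{eq:Duhamel} over $\Omega_k$ and use \eqref{eq:mres} and \eqref{eq:offdiag}. The result is
$$\Big|\hat{\rho_Q}+\hat w\,M*\hat{\rho_Q}-\frac{\hat\phi}{2\pi}M\Big|\le C_*(1+t).$$
Since $|M|\le\mu$, Gr\"onwall's lemma concludes the proof.
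\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sea}{\rm(ii)}]
As $\Theta$ is even, there are $c>0$ and a set $E\subset\{k_1>0\}$ of positive measure on which $\Theta\le0$ and $|\hat w|\ge c$.

We claim that $\sigma(\cdot,k)\notin L^2(\R_+)$ for $k\in E$. Otherwise its Fourier--Laplace transform $\Sigma$ would be holomorphic in $\Im z<0$, square-integrable on $\R$, and would satisfy $(1+\hat w\mF)\Sigma=\mF$. By Proposition~\ref{prop:Penrose}, $1+\hat w\mF$ vanishes at some $z_0$, and there $\mF\ne0$. This is impossible if $\Im z_0<0$. If $z_0$ is real, \eqref{eq:mF} shows that $|1+\hat w\mF(\omega,k)|\le C_k|\omega-z_0|^{1/2}$ near $z_0$, and then $\Sigma\notin L^2(\R)$. This proves the claim.

For each $n\ge1$ we can therefore find $T_n\ge n$ and a subset of $E$ of positive measure on which $\int_0^{T_n}|\sigma(t,k)|^2dt\ge4^n$. Inside it we choose $E'_n$ with $0<|E'_n|\le e^{-T_n^2}$ and $|E'_{n+1}|\le|E'_n|/3$. The sets $E_n=E'_n\setminus\bigcup_{j>n}E'_j$ are disjoint and have positive measure. For $\eta>0$, let
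$$\hat\phi=\eta\sum_{n\ge1}2^{-n/2}|E_n|^{-1/2}\,\1_{E_n\cup(-E_n)}.$$
Then $\phi$ is real and $\norm\phi_{L^2}^2=2\eta^2$ is as small as we wish. If $\gamma_0=e^{i\phi}\Pi e^{-i\phi}$ had a solution with $V\in L^2(\R_+\times\R^2)$, Lemma~\ref{lem:approx} would give
$$\frac{\norm V_{L^2}}{2\pi c}\ge\norm{\hat{\rho_Q}}_{L^2([0,T_n]\times E_n)}\ge\frac{\eta\,2^{n/2}}{2\pi}-C_*(1+T_n)^{3/2}e^{\mu\norm{\hat w}_{L^\infty}T_n-T_n^2/2}.$$
The right side tends to $+\infty$ with $n$, a contradiction.
\end{proof}

\end{document}
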